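\documentclass{amsart}

\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\O{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\ff{{\mathfrak f}}
\def\cGhat{\widehat{\cG}}
\def\cKbar{\overline{\cK}}
\def\Gm{{\mathbb G}_m}
\def\Ga{{\mathbb G}_a}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\Hnab{H_{\mathrm{nab}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\coker{\operatorname{coker}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
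\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Representability of Non-Abelian Cohomology without Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note we determine when the non-abelian cohomology of a proalgebraic
group with prounipotent coefficients is an affine scheme. Hain
\cite[Thm.~1]{hain} proved that it is one when both groups are negatively
weighted and certain cohomology groups are finite dimensional. In Kim's earlier
theory for profinite groups \cite[Prop.~2]{kim}, the place of weights is taken
by the assumption that the graded quotients of the coefficient group have no
invariants. Either hypothesis forces all sections to have trivial centralizer.
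We allow arbitrary centralizers, give necessary and sufficient conditions for
representability, and describe what remains true when they fail.

The ground field $F$ has characteristic zero, and a proalgebraic group is an
affine group scheme over $F$. Consider any extension
$$
1 \to \cP \to \cGhat \to \cG \to 1
$$
of proalgebraic groups in which $\cP$ is prounipotent, together with a
filtration $\cP=\cP^1\supseteq\cP^2\supseteq\cdots$ by closed normal subgroups
of $\cGhat$ with trivial intersection. We require that
$[\cP,\cP^n]\subseteq\cP^{n+1}$ and that each $\cP_n:=\cP/\cP^{n+1}$ be
algebraic. Then $V_n:=\cP^n/\cP^{n+1}$ is a finite dimensional $\cG$-module. Set
$\cGhat_n=\cGhat/\cP^{n+1}$. We also allow $n=\infty$, with $\cP_\infty=\cP$ and
$\cGhat_\infty=\cGhat$. For an $F$-algebra $A$, put
$$
\cS_n(A)=\{\text{sections of }\cGhat_n\otimes_F A\to\cG\otimes_F A\},\qquad
\cH_n(A)=\cS_n(A)/\cP_n(A),
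$$
where sections are homomorphisms and $\cP_n(A)$ acts by conjugation. Thus
$\cH_n$ is the functor $\Hnab^1(\cG,\cP_n)$ of \cite{hain}. We call $\cS_n$
non-empty if it has a point over some non-zero algebra.

Two conditions govern representability. One is the finiteness condition
\begin{equation}
\label{eqn:fin}
\dim H^1(\cG,V_n)<\infty.
\end{equation}
For the other, let $\p_n$ be the Lie algebra of $\cP_n$. When $n$ is finite, a
section $s\in\cS_n(A)$ makes $\cG\otimes_F A$ act on $\p_n\otimes_F A$. Let
$M_n(s)$ be the $A$-module of coinvariants of the dual representation. For
$s\in\cS_\infty(A)$, set $M_\infty(s)=\varinjlim M_n(s)$. The second condition
is
\begin{equation}
\label{eqn:proj}
M_n(s)\text{ is a projective $A$-module for all $A$ and all }s\in\cS_n(A).
\end{equation}
If $n$ is finite and $\cS_n$ is a reduced affine scheme of finite type, this
says only that the dimension of the centralizer of $s$ in $\cP_n$ is locally
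constant in $s$.

\begin{bigtheorem}
\label{thm:tower}
For $1\le N\le\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $n\le N$, the functor $\cH_n$ is represented by an affine
$F$-scheme, which is of finite type when $n$ is finite.
\item[(b)] For all $n\le N$, the functor $\cH_n$ is represented by an algebraic
space.
\item[(c)] Condition (\ref{eqn:proj}) holds for all $n\le N$, and
(\ref{eqn:fin}) holds for all finite $n\le N$ for which $\cS_n$ is non-empty.
\end{enumerate}
In this case $\cH_n$ is isomorphic to a vector bundle over a closed subscheme of
$\cH_{n-1}$ for each finite $n\le N$, and $\cH_\infty=\varprojlim\cH_n$ if
$N=\infty$.
\end{bigtheorem}

In the theorems of Hain and Kim all $M_n(s)$ vanish. The following consequence
contains both, and its hypothesis involves only sections over fields.

\begin{bigcorollary}
\label{cor:pointwise}
Suppose that, for all finite $n\le N$, condition (\ref{eqn:fin}) holds and the
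centralizer in $\cP_n(K)$ of every $s\in\cS_n(K)$, with $K$ an algebraically
closed field, lies in $V_n\otimes_F K$. Then the conditions of
Theorem~\ref{thm:tower} hold.
\end{bigcorollary}

This applies to the geometric monodromy of the universal curve of genus $\ge4$,
where the hypotheses of Hain and Kim both fail (Section~\ref{sec:curves}).

Theorem~\ref{thm:tower} concerns all levels up to $N$ at once. One would most
like a criterion for a single $\cH_n$, with no assumption on the other levels.
Its form is different, because a single $\cH_n$ can be an algebraic space
without being affine.

\begin{bigtheorem}
\label{thm:single}
Let $1\le n\le\infty$. The functor $\cH_n$ is represented by an affine scheme if
and only if
\begin{enumerate}
\item[(i)] $\cS_n$ is an affine scheme,
\item[(ii)] every $\cP_n$-invariant regular function on a $\cP_n$-stable closed
subscheme of $\cS_n$ extends to a $\cP_n$-invariant regular function on $\cS_n$,
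and
\item[(iii)] condition (\ref{eqn:proj}) holds for this $n$.
\end{enumerate}
If $n$ is finite, then (i) and (ii) imply (iii), while (i) and (iii) hold if and
only if $\cH_n$ is represented by a quasi-compact algebraic space.
\end{bigtheorem}

Condition (i) is automatic when (\ref{eqn:fin}) holds at all finite levels
$\le n$. The finiteness condition alone always gives representability in pieces.

\begin{bigtheorem}
\label{thm:strata}
Suppose that $N$ is finite and that (\ref{eqn:fin}) holds for $n\le N$. For
$r=(r_1,\dots,r_N)$, let $\cH_N^r\subseteq\cH_N$ consist of the classes of those
$s$ for which each $M_n(s)$ is locally free of rank $r_n$. These subfunctors are
locally closed, finitely many of them are non-empty, and they partition the
points of $\cH_N$ over every field. Each is represented by a quasi-affine scheme
of finite type.
\end{bigtheorem}

Finally, deciding whether a single $\cH_n$ is affine includes the same problem
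for arbitrary unipotent quotients, as soon as the weight $0$ is permitted.

\begin{bigtheorem}
\label{thm:universal}
Let $\cG=\Ga^2\rtimes\GL_2$, which is negatively weighted for the cocharacter
$t\mapsto t^{-1}\mathrm{id}$. Let a unipotent algebraic group $U$ act on a
non-empty affine scheme $X$ of finite type. There is an extension of $\cG$ by a
unipotent algebraic group $\cP$ with weights in $\{0,-1,-2\}$ such that
$$
\Hnab^1(\cG,\cP)(A)\cong X(A)/U(A)
$$
naturally in $A$. If $U$ is trivial, the weight $0$ does not occur.
\end{bigtheorem}

The induction along a central series used below is that of Kim \cite{kim} and
Hain \cite{hain}. For later developments using weights or the vanishing of
invariants, see \cite{betts,cdc,cz}. The closest precedent for the implication
(c)$\Rightarrow$(a) at finite levels is Dan-Cohen's refined criterion for towers
of motivic augmentation spaces \cite[\S2.3]{dc}. It is a sufficient condition,
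which assumes that the cokernels of the connecting maps are representable.
Kantor \cite[Thm.~4.0.1]{kantor} stratifies Galois cohomology stacks, for more
general coefficient groups, into rigid analytic stacks. Flatness conditions
along a filtration, and the stratifications that they define, were used to
construct unipotent quotients by Greuel and Pfister \cite{gp}; see also
\cite{ad} for free actions and \cite{bdhk} for graded groups. The link between
representability and the lifting of automorphisms comes from Schlessinger
\cite{schlessinger}.

\section{Cohomology}

Unadorned tensor products are over $F$. We compute the cohomology of a
$\cG$-module $V$ with the Hochschild complex $V\otimes\O(\cG)^{\otimes\bullet}$
of regular cochains \cite[I.4]{jantzen}. For an algebraic group $G$ and a finite
dimensional $G$-module $V$, the group $H^1(G,V)$ embeds in Lie algebra
cohomology, and so is finite dimensional \cite[\S3.1]{hain}. The exponential is
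an equivariant bijection $\p_n\otimes A\to\cP_n(A)$. Here and below,
$\p_\infty\otimes E$ means $\varprojlim\p_n\otimes E$.

Let $n$ be finite, let $s\in\cS_n(A)$, and let $E$ be an $A$-module. The group
$\cG\otimes A$ acts on $\p_n\otimes E$ through $s$. Since $V_n$ is central in
$\cP_n$, this action depends only on the image of $s$ in $\cS_{n-1}(A)$. The
action on $V_n\otimes E$ does not depend on $s$ at all, so its cocycles and
cohomology are obtained from those of $V_n$ by tensoring with $E$. We get an
exact sequence
\begin{equation}
\label{eqn:les}
0\to V_n^\cG\otimes E\to(\p_n\otimes E)^\cG\to(\p_{n-1}\otimes E)^\cG
\xrightarrow{\ \partial_E\ } H^1(\cG,V_n)\otimes E,
\end{equation}
natural in $E$.

Concretely, $M_n(s)$ is the quotient of $\p_n^\vee\otimes A$ by the coordinates
of the differential
$$
\p_n\otimes A\to\p_n\otimes\O(\cG)\otimes A,\qquad x\mapsto(g\mapsto gx-x),
$$
with respect to a basis of $\p_n\otimes\O(\cG)$. It is finitely presented, its
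formation commutes with all base change, and
\begin{equation}
\label{eqn:corep}
\Hom_A(M_n(s),E)=(\p_n\otimes E)^\cG.
\end{equation}
Passing to the limit gives (\ref{eqn:corep}) for $n=\infty$ as well. For every
$A$-algebra $B$ and all $n\le\infty$, the centralizer of $s$ in $\cP_n(B)$ is
therefore $\exp\Hom_A(M_n(s),B)$.

\begin{lemma}
\label{lem:theta}
Suppose that $n$ is finite, that (\ref{eqn:fin}) holds, and that $s\in\cS_n(A)$.
There is an $A$-linear map $\theta:H^1(\cG,V_n)^\vee\otimes A\to M_{n-1}(s)$
with $\partial_E=\Hom_A(\theta,E)$ for all $E$. The map $M_{n-1}(s)\to M_n(s)$
factors through $\coker\theta$, and
$$
M_n(s)\cong\coker\theta\oplus\big((V_n^\cG)^\vee\otimes A\big).
$$
\end{lemma}

\begin{proof}
Yoneda's Lemma gives $\theta$, and (\ref{eqn:les}) becomes
$$
0\to V_n^\cG\otimes E\to\Hom_A(M_n(s),E)\to\Hom_A(\coker\theta,E)\to0.
$$
This comes from an exact sequence
$\coker\theta\to M_n(s)\to(V_n^\cG)^\vee\otimes A\to0$. Surjectivity for
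$E=\coker\theta$ says that its first map has a retraction.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Sections}

\begin{proposition}
\label{prop:lift}
Let $n$ be finite and let $\bar s\in\cS_{n-1}(A)$.
\begin{enumerate}
\item There is a class $\delta(\bar s)\in H^2(\cG,V_n)\otimes A$, compatible
with base change, which vanishes if and only if $\bar s$ lifts to $\cS_n(A)$.
\item If $s$ is one lift, the lifts are the maps $g\mapsto c(g)s(g)$ with
$c\in Z^1(\cG,V_n)\otimes A$.
\item For every $A$-algebra $B$, the map $c\mapsto cs$ identifies
$\coker\partial_B$ with the fiber of $\cH_n(B)\to\cH_{n-1}(B)$ over the class of
$\bar s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\cGhat_n\to\cGhat_{n-1}$ is a torsor under a vector group over an
affine scheme, so it has a section as a map of schemes. Let $\sigma$ be the
composite of this section with $\bar s$. Then
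$\sigma(g)\sigma(g')\sigma(gg')^{-1}$ is a $2$-cocycle with values in
$V_n\otimes A$. Multiplying $\sigma$ by a $1$-cochain changes this cocycle by
the coboundary of that cochain. Taking $\delta(\bar s)$ to be its class gives
(1) and (2).

As $\cP_n(B)\to\cP_{n-1}(B)$ is onto, every class in the fiber contains a lift
of $\bar s$. An element $u=\exp x$ of $\cP_n(B)$ conjugates one lift to another
exactly when the image of $x$ in $\p_{n-1}\otimes B$ is invariant. In that case
$gx-x$ lies in the central subgroup $V_n$, so that
$$
u\,c(g)s(g)\,u^{-1}=c(g)\exp(x)\exp(-gx)\,s(g)=\big(c(g)-(gx-x)\big)s(g).
$$
The cocycles $g\mapsto gx-x$ that arise are precisely those whose classes lie in
the image of $\partial_B$. This proves (3).
\end{proof}

Write $I(\bar s)\subseteq A$ for the ideal generated by the coordinates of
$\delta(\bar s)$. Then $\bar s$ lifts over an $A$-algebra $B$ if and only if
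$I(\bar s)B=0$.

\begin{corollary}
\label{cor:sect}
If (\ref{eqn:fin}) holds at all finite levels $\le n$, then $\cS_n$ is an affine
scheme, of finite type when $n$ is finite.
\end{corollary}

\begin{proof}
The functor $\cS_0$ is a point. If $\cS_{n-1}=\Spec A$ with universal section
$\bar s$, then $\cS_n\cong\Spec(A/I(\bar s))\times Z^1(\cG,V_n)$, and
$Z^1(\cG,V_n)$ is finite dimensional. Finally, $\cS_\infty=\varprojlim\cS_n$.
\end{proof}

\begin{corollary}
\label{cor:bundle}
In the situation of Lemma~\ref{lem:theta}, suppose that $M_{n-1}(s)$ and
$M_n(s)$ are projective. Then $\cH_n\times_{\cH_{n-1}}\Spec A$ is a vector bundle
of finite rank over $\Spec A$.
\end{corollary}

\begin{proof}
By the lemma, $\coker\theta$ is projective. So the image of $\theta$ is a
projective summand of $M_{n-1}(s)$, and $\ker\theta$ is a summand of
$H^1(\cG,V_n)^\vee\otimes A$. It follows that
$\coker\partial_B=\Hom_A(\ker\theta,B)$. By Proposition~\ref{prop:lift}, the
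fiber product is $\Spec\Sym_A(\ker\theta)$.
\end{proof}

The next lemma replaces the finiteness condition when only one level is
considered.

\begin{lemma}
\label{lem:bounded}
Let $n\le\infty$. Suppose that there is a $\sigma\in\cS_n(B)$ such that every
point of $\cS_n$ becomes conjugate to a base change of $\sigma$ after a
faithfully flat extension. Then $\cS_n$ is an affine scheme, of finite type when
$n$ is finite.
\end{lemma}

\begin{proof}
Fix a finite $m\le n$. As $\cP_m$ is algebraic, $\cGhat_m$ has a normal subgroup
$\cK_0$ with algebraic quotient and $\cK_0\cap\cP_m=1$. The homomorphism
$\cG\otimes B\to(\cGhat_m/\cK_0)\otimes B$ induced by $\sigma$ involves finitely
many elements of $\O(\cG)$. It is therefore trivial on a normal subgroup $\cKbar$
of $\cG$ with algebraic quotient, which we may take to lie in the image of
$\cK_0$. The preimage $\cK$ of $\cKbar$ in $\cK_0$ is normal in $\cGhat_m$, and
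$\cGhat_m\to\cG$ is the pullback of $\cGhat_m/\cK\to\cG/\cKbar$.

Let $\cS_m'\subseteq\cS_m$ consist of the sections that take $\cKbar$ into $\cK$.
It is the functor of sections of $\cGhat_m/\cK\to\cG/\cKbar$. Since $\cG/\cKbar$
is algebraic, Corollary~\ref{cor:sect} shows that $\cS_m'$ is affine of finite
type. Membership in $\cS_m'$ is invariant under conjugation, can be tested after
a faithfully flat extension, and holds for the image of $\sigma$. So $\cS_n$ maps
into $\cS_m'$.

If $n$ is finite, take $m=n$. If $n=\infty$, then $\cS_\infty$ is the subfunctor
of compatible sequences in $\prod_m\cS_m'$. It is closed, since the equality of
two sections over $A$ amounts to the vanishing of elements of the free $A$-module
$\O(\cG)\otimes A$.
\end{proof}

\subsection{Descent and limits}

By a {\em sheaf} we mean a functor on $F$-algebras that preserves finite products
and satisfies descent along faithfully flat ring homomorphisms.

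\begin{lemma}
\label{lem:sheaf}
For finite $n$, the functor $\cH_n$ is a sheaf.
\end{lemma}

\begin{proof}
Finite products are clearly preserved. Let $A\to B$ be faithfully flat, and
assume inductively that $\cH_{n-1}$ is a sheaf. It suffices to prove descent for
the fiber over the class of each $\bar s\in\cS_{n-1}(A)$. If
$\delta(\bar s)\ne0$, this fiber is empty over both $A$ and $B$. Otherwise choose
a lift of $\bar s$ and set $E=\coker\partial_A$. Invariants commute with flat
base change. So the fibers over $A$, $B$ and $B\otimes_AB$ form the diagram
$E\to E\otimes_AB\rightrightarrows E\otimes_AB\otimes_AB$, which is exact.
\end{proof}

\begin{lemma}
\label{lem:limit}
If (\ref{eqn:proj}) holds for $n=\infty$, then $\cH_\infty=\varprojlim\cH_n$. In
particular, $\cH_\infty$ is then a sheaf.
\end{lemma}

\begin{proof}
Compatible classes have compatible representatives, because each
$\cP_n(A)\to\cP_{n-1}(A)$ is onto. This gives surjectivity.

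Suppose that $s,s'\in\cS_\infty(A)$ are conjugate at every finite level. The set
$T_n$ of elements of $\cP_n(A)$ conjugating $s$ to $s'$ is a coset of
$C_n=\exp\Hom_A(M_n,A)$, where $M_n=M_n(s)$. We must show that $\varprojlim T_n$
is non-empty. Fix $n$. As $M_\infty$ is a summand of a free module, it has an
endomorphism that fixes the image of $M_n$ pointwise and factors through a free
module of finite rank. This endomorphism lifts to a map $M_\infty\to M_m$ for
some $m\ge n$. Since $M_n$ is finitely generated, we can increase $m$ so that
$M_n\to M_\infty\to M_m$ is the transition map. Every functional on $M_n$ that
comes from $M_m$ then comes from $M_\infty$. So the images of the groups $C_{m'}$
in $C_n$ are the same for all $m'\ge m$. The images of the $T_{m'}$ in $T_n$ are
nested cosets of this one group, and hence are also equal. Thus $(T_n)$ is a
Mittag-Leffler sequence of non-empty sets, and its limit is non-empty.
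\end{proof}

\subsection{Necessary conditions}

\begin{proposition}
\label{prop:necessary}
Let $n\le\infty$. If $\cH_n$ is an algebraic space, then (\ref{eqn:proj}) holds.
If, in addition, $n$ is finite, $\cH_{n-1}$ is an algebraic space and $\cS_n$ is
non-empty, then (\ref{eqn:fin}) holds.
\end{proposition}

\begin{proof}
Let $s\in\cS_n(A)$, let $E'\to E$ be a surjection of $A$-modules, and let
$x\in\Hom_A(M_n(s),E)$. Form the trivial square zero extensions $B'=A\oplus E'$
and $B=A\oplus E$, and set $B''=B'\times_BB'$. Both $\cS_n$ and $\cP_n$ preserve
this fiber product. So does $\cH_n$, since algebraic spaces satisfy the strong
Rim--Schlessinger condition \cite[Artin's Axioms]{stacks}.

The element $u=\exp x$ of $\cP_n(B)$ centralizes $s$. Lift it to
$u'\in\cP_n(B')$. The sections $(s,s)$ and $(s,u'su'^{-1})$ over $B''$ have
conjugate images under each projection to $B'$. They are therefore conjugate by
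some $(a,b)\in\cP_n(B'')$. That is, $a$ centralizes $s$, we have
$bsb^{-1}=u'su'^{-1}$, and $a$ and $b$ agree over $B$. Then $ab^{-1}u'$
centralizes $s$ over $B'$ and lifts $u$. The $E'$-component of its logarithm is a
map $M_n(s)\to E'$ that lifts $x$. Hence $M_n(s)$ is projective.

For the second assertion, choose $s\in\cS_n(K)$ with $K$ a field, and set
$E=\coker\partial_K$. The algebraic space $\cH_n\times_{\cH_{n-1}}\Spec K$ is the
functor $B\mapsto E\otimes_KB$. It commutes with filtered colimits, so it is
locally of finite type over $K$. Its tangent space at $0$, which is $E$, is thus
finite dimensional. The source of $\partial_K$ is also finite dimensional, and
(\ref{eqn:fin}) follows.
\end{proof}

\subsection{Existence of non-abelian cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Clearly (a) implies (b), and (b) implies (c) by
Proposition~\ref{prop:necessary}. Assume (c). Suppose inductively that
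$\cH_{n-1}=\Spec A$ is of finite type, and represent its universal class by
$\bar s\in\cS_{n-1}(A)$. The image of $\cH_n$ in $\cH_{n-1}$ is the closed
subscheme $\Spec A/I(\bar s)$. If this is empty, so is $\cH_n$. Otherwise lift
$\bar s$ over $A/I(\bar s)$. Corollary~\ref{cor:bundle} shows that $\cH_n$ is a
vector bundle over $\Spec A/I(\bar s)$. This treats finite $n$. If $N=\infty$,
then $\cH_\infty=\varprojlim\cH_n$ by Lemma~\ref{lem:limit}, and this limit is
affine.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
Let $s\in\cS_n(A)$ with $n$ finite. For each map from $A$ to an algebraically
closed field $K$, the hypothesis and (\ref{eqn:les}) give
$\Hom_A(\coker\theta,K)=\ker\partial_K=0$. By Nakayama's Lemma,
$\coker\theta=0$. Lemma~\ref{lem:theta} now shows that $M_n(s)$ is free and that
$M_{n-1}(s)\to M_n(s)$ is zero. If $N=\infty$, it follows that every
$M_\infty(s)$ vanishes. So (c) holds.
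\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Suppose that $\cH_n=\Spec D$. A representative of the universal class is a
morphism $\sigma:\cH_n\to\cS_n$ that splits the projection $\pi:\cS_n\to\cH_n$.
Every point $s$ of $\cS_n$ is conjugate to $\sigma\pi(s)$. So (i) follows from
Lemma~\ref{lem:bounded}, and (iii) from Proposition~\ref{prop:necessary}. Let $f$
be an invariant function on a stable closed subscheme $Z$ of $\cS_n$. Extend
$f\circ\sigma$ from the closed subscheme $\sigma^{-1}(Z)$ of $\Spec D$ to a
function $h\in D$. For every point $s$ of $Z$, the conjugate $\sigma\pi(s)$ lies
in $Z$, and $h(\pi(s))=f(\sigma\pi(s))=f(s)$. So $h\circ\pi$ is an invariant
extension of $f$, which proves (ii).

Conversely, assume (i) and (ii), and also (iii) if $n=\infty$. By
Lemmas~\ref{lem:sheaf} and~\ref{lem:limit}, $\cH_n$ is a sheaf. Let $Y$ be the
spectrum of the ring of invariant functions on $\cS_n$. By
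Proposition~\ref{prop:appendix}, the maps of affine schemes
$$
\cP_n\times\cS_n\to\cS_n\times_Y\cS_n\quad\text{and}\quad\cS_n\to Y
$$
are faithfully flat. The first fact makes the map of sheaves $\cH_n\to Y$
injective, and the second makes it locally surjective. It is therefore an
isomorphism. For finite $n$, (iii) now follows from the first paragraph.

Let $n$ be finite. If $\cH_n$ is a quasi-compact algebraic space, it has an
\'etale surjection from an affine scheme. A section representing this surjection
satisfies the hypothesis of Lemma~\ref{lem:bounded}. This gives (i), and
Proposition~\ref{prop:necessary} gives (iii). Now assume (i) and (iii).
Lemma~\ref{lem:bounded}, applied to the universal section $s$, shows that $\cS_n$
has finite type. The centralizer of $s$ is the vector bundle $\Spec\Sym M_n(s)$.
So the stack $[\cS_n/\cP_n]$ has flat and finitely presented inertia. For such a
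stack, the fppf sheaf of isomorphism classes is an algebraic space
\cite[Tags 06QJ, 06QD]{stacks}. This sheaf is $\cH_n$ by Lemma~\ref{lem:sheaf},
and it is quasi-compact because $\cS_n$ is.
\end{proof}

\subsection{The stratification}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
The condition that a finitely presented module become locally free of a given
rank is represented by a locally closed subscheme, defined by Fitting ideals. So
each $\cH_N^r$ is locally closed. It is empty unless $0\le r_n\le\dim\p_n$ for
all $n$, and each point over a field lies in exactly one $\cH_N^r$.

Define $\cH_n^r$ using $r_1,\dots,r_n$, and suppose inductively that
$\cH_{n-1}^r$ is quasi-affine of finite type. Let $\Spec A$ be an affine open
subset of it, represented by $\bar s\in\cS_{n-1}(A)$. Lift $\bar s$ to a section
$s$ over $A/I(\bar s)$. Let $Z\subseteq\Spec A/I(\bar s)$ be the locally closed
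subscheme on which $M_n(s)$ is locally free of rank $r_n$. The module $M_n$ of a
section depends only on the image of that section in $\cS_{n-1}$. Hence the
preimage of $\Spec A$ in $\cH_n^r$ is $\cH_n\times_{\cH_{n-1}}Z$. By
Corollary~\ref{cor:bundle}, this is a vector bundle over each affine open subset
of $Z$.

By Lemma~\ref{lem:sheaf}, $\cH_n^r$ is a Zariski sheaf, so these schemes glue.
Locally on the target, $\cH_n^r\to\cH_{n-1}^r$ is an affine morphism of finite
type followed by an immersion of Noetherian schemes. It is therefore quasi-affine
and of finite type, which completes the induction.
\end{proof}

\subsection{Unipotent quotients}
\label{sec:construction}

Let $U$ be a unipotent algebraic group. Suppose given finite dimensional
$U$-modules $W$ and $Q$, a non-zero invariant functional $\lambda$ on $W$, and an
equivariant symmetric bilinear map $q:W\times W\to Q$. Let $T$ be the standard
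representation of $R=\GL_d$, where $d$ is $1$ or $2$. When $d=1$, take $Q=0$.
Make $(T\otimes W)\oplus(\Lambda^2T\otimes Q)$ a Lie algebra by declaring the
second summand to be central and setting
$$
[x\otimes w,x'\otimes w']=(x\wedge x')\otimes q(w,w').
$$
Let $\cN$ be the corresponding unipotent group. The functional $\lambda$ induces
a surjection
$$
\cGhat:=\cN\rtimes(R\times U)\to\cG:=T\rtimes R
$$
with unipotent kernel $\cP$.

\begin{lemma}
\label{lem:construction}
For this extension,
$$
\Hnab^1(\cG,\cP)(A)=\{w\in W\otimes A:\lambda(w)=1,\ q(w,w)=0\}/U(A).
$$
\end{lemma}

\begin{proof}
Filter $\cP$ by its lower central series. Since $H^1(R,V_n)=0$,
Proposition~\ref{prop:lift} shows that any two sections over $R\otimes A$ are
conjugate. So every section over $\cG\otimes A$ is conjugate to one that is the
inclusion on $R$. An element of $\cP(A)$ that conjugates one such section to
another commutes with $R$, and hence lies in $U(A)$.

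Such a section is the same as an $R$-equivariant homomorphism
$T\to\cN\rtimes U$ over $A$ that lifts the identity of $T$. Equivariance for the
center of $R$ forces its components in $U$, $T\otimes W$ and
$\Lambda^2T\otimes Q$ to be homogeneous of degrees $0$, $1$ and $2$. The first is
thus trivial. The last vanishes as $\Hom_R(\Sym^2T,\Lambda^2T)=0$. So the map is
$x\mapsto\exp(x\otimes w)$ for a unique $w\in W\otimes A$. A map of this form
lifts the identity exactly when $\lambda(w)=1$, and is a homomorphism exactly
when $q(w,w)=0$. Conjugation by $U(A)$ is the given action on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Choose a finite dimensional $U$-stable subspace $L_1$ of $B=\O(X)$ that contains
$1$ and generates $B$. Choose $k\ge1$ such that the relations among these
generators are generated in degrees $\le k$. Let $L_i$ be the span of the
products of $i$ elements of $L_1$. Set $L=L_k$ and $J=\ker(\Sym^2L\to B)$, and
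write $[f]\in\Sym L$ for the generator given by $f\in L$.

In $B'=\Sym L/([1]-1,J)$ we have $[f][f']=[ff']$ whenever $f\in L_i$,
$f'\in L_j$ and $i+j\le k$. So $B'$ is generated by $[L_1]$, and these generators
satisfy all the relations of $B$. Hence $B'\to B$ is an isomorphism. Take
$W=L^\vee$, $Q=J^\vee$ and $\lambda(w)=w(1)$, and let $q(w,w)$ be evaluation at
$w$. Then $X$ is equivariantly isomorphic to the subscheme $\lambda(w)=1$,
$q(w,w)=0$ of $W$. Apply Lemma~\ref{lem:construction} with $d=2$. The group $\cN$
has weights $-1$ and $-2$, and $U$ has weight $0$.
\end{proof}

For instance, $X=\mathrm{SL}_2$ and $U=\Ga$ give
$\Hnab^1(\cG,\cP)=\A^2-\{0\}$, although all centralizers are trivial. So
condition (ii) of Theorem~\ref{thm:single} cannot be omitted.

\section{Examples}

\subsection{Sharpness}

The next three examples use the case $d=1$ of Section~\ref{sec:construction},
where $\cGhat=W\rtimes(\Gm\times U)$. In each, $\lambda$ is a coordinate $z$ on
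$W$.

\begin{example}[A stratum that is not affine]
Let $W$ have coordinates $z,x_1,x_2,y_1,y_2$, and let $a\in U=\Ga$ add $ax_i$ to
$y_i$. Take $\cP^2$ to be the $y$-plane and $\cP^3=1$. Then $M_1=A$ and
$M_2=A/(x_1,x_2)$, so (\ref{eqn:proj}) fails for $n=2$. The functions $x_1$,
$x_2$ and $x_1y_2-x_2y_1$ identify $\cH_2^{(1,0)}$ with
$(\A^2-\{0\})\times\A^1$.
\end{example}

\begin{example}[The condition at $n=\infty$ is needed]
Let $\cGhat_n$ be the group obtained when $W$ has coordinates
$z,t,y_1,\dots,y_{n-1}$ and $(a_1,\dots,a_{n+1})\in U=\Ga^{n+1}$ adds
$a_jz-a_{j+1}t$ to $y_j$. Set $\cGhat=\varprojlim\cGhat_n$. The resulting
filtration of $\cP$ is central. When $z=1$, the equations $a_j-ta_{j+1}=y_j$,
$j<n$, can be solved by descending induction. So $\cH_n=\A^1$ for all finite $n$.

Let $s$ be the section over $A=F[t]$ given by $w=(1,t,0,0,\dots)$. The invariants
in $\p_\infty\otimes E$ are the sequences in $E$ with $a_j=ta_{j+1}$. Thus
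$M_\infty(s)=F[t,t^{-1}]$, which is not projective over $F[t]$. By
Proposition~\ref{prop:necessary}, $\cH_\infty$ is not an algebraic space.
\end{example}

\begin{example}[Characteristic zero is needed]
For this example only, let $F$ have characteristic $p$. Let $W$ have coordinates
$z,t,y_1,y_2$, and let $a\in\Ga$ add $(az+a^pt,\,at)$ to $(y_1,y_2)$. Take $\cP^2$
to be the $y$-plane and $\cP^3=1$. The proof of Lemma~\ref{lem:construction}
still applies, since $V_1$ and $V_2$ are linear representations and $\Gm$ is
linearly reductive. So $\cH_1=\A^1$ and $\cH_2(A)=\A^3(A)/\Ga(A)$.

The action on $\A^3$ is free, as $at=0$ and $a+a^pt=0$ imply $a=0$. Since
$\Ga$-torsors over affine schemes are trivial, $\cH_2$ is an algebraic space. Put
$t=-\tau^{p-1}$. The points $y=(0,0)$ and $y=(0,-\tau^{p-2})$ are conjugate over
$F(\tau)$ by the unique element $a=1/\tau$. So $\cH_2(F[\tau])\to\cH_2(F(\tau))$
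is not injective, and $\cH_2$ is not affine. Here (b) of Theorem~\ref{thm:tower}
holds and (a) fails.
\end{example}

\subsection{Universal curves}
\label{sec:curves}

Let $\cP$ be the unipotent completion of the fundamental group of a closed
oriented surface of genus $g\ge4$, filtered by its lower central series. Let
$\Gamma$ be a finitely generated group with a homomorphism to the mapping class
group whose image has finite index. An example is the orbifold fundamental group
of the complex moduli space $\mathcal M_{g,k}$. Let $\cG$ be the proalgebraic
completion of $\Gamma$. As $\cP$ has trivial center, pulling back
$\Aut\cP\to\Out\cP$ gives an extension $\cGhat$ of $\cG$ by $\cP$, as in
\cite[\S1]{hain}.

\begin{proposition}
For this extension, $\cH_n$ is an affine scheme for all $n\le\infty$, of finite
type when $n$ is finite. On the other hand, $V_6^\cG\ne0$.
\end{proposition}

\begin{proof}
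Let $a_i,b_i$ be a symplectic basis of $H=V_1$, and put
$\eta=\sum a_i\wedge b_i$. By \cite{labute}, $\Gr\p=\bigoplus V_m$ is generated
by $H$ with the one relation $\sum[a_i,b_i]=0$. This relation eliminates
$[a_1,b_1]$, so $\Gr\p$ is the semidirect product of $Fa_1$ with the free Lie
algebra on $b_1$ and the elements $(\ad a_1)^ja_i$ and $(\ad a_1)^jb_i$, where
$i\ge2$ and $j\ge0$. By the Shirshov--Witt Theorem, the subalgebra
$\ff=\bigoplus_{m\ge2}V_m$ is free. As $V_3$ injects into the abelianization of
$\ff$, the bracket $\Lambda^2V_3\to V_6$ is injective. The element $-1$ of
$\Sp(H)$ acts on $V_3\ne0$ by $-1$, so the irreducible summands of $V_3$ are
symplectic. Hence $\Lambda^2V_3$ has a non-zero invariant, and $V_6^\cG\ne0$.

The space $\Lambda^3H$ acts on $\Gr\p$ by the degree one derivations
$$
x\wedge y\wedge z:\ h\mapsto
\langle x,h\rangle[y,z]+\langle y,h\rangle[z,x]+\langle z,h\rangle[x,y].
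$$
Here $x\wedge\eta$ acts as $-\ad x$. Let $\Lambda^3_0H$ be the irreducible
complement of $H\wedge\eta$. We need an inner derivation among the brackets of
its elements (cf.\ \cite{hain:rat}). The derivations $u=a_1\wedge a_2\wedge b_2$
and $v=a_3\wedge a_4\wedge b_4$ commute, and $u(a_3)=v(a_1)=0$. Their components
in $\Lambda^3_0H$ are $u_0=u+(g-1)^{-1}\ad a_1$ and $v_0=v+(g-1)^{-1}\ad a_3$. So
\begin{equation}
\label{eqn:bracket}
[u_0,v_0]=(g-1)^{-2}\ad[a_1,a_3].
\end{equation}

We now verify the hypotheses of Corollary~\ref{cor:pointwise}. Condition
(\ref{eqn:fin}) holds as $\Gamma$ is finitely generated. Let $s\in\cS_n(K)$, and
extend scalars to $K$. Suppose that an invariant element of $\p_n$ has leading
term $0\ne x\in V_m$ with $m<n$. The image of $\Gamma$ is Zariski dense in
$\Sp(H)$. So $x$ is $\Sp(H)$-invariant, $m\ge2$, and the degree one derivations
that kill $x$ form an $\Sp(H)$-module $J$.

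If $\gamma\in\Gamma$ maps to the Torelli group, then $s(\gamma)$ induces a degree
one derivation. It lies in $J$ because $m<n$, and modulo $\ad H$ it is the
Johnson invariant of $\gamma$. The Johnson invariants of a finite index subgroup
of the Torelli group span $\Lambda^3H/H$ \cite{johnson}. Hence $J+\ad H$ contains
$\Lambda^3_0H$. Since $\Lambda^3_0H\not\cong H$, so does $J$. By
(\ref{eqn:bracket}), $x$ commutes with $[a_1,a_3]$, and by symmetry with
$[a_2,a_4]$. But commuting elements of the free Lie algebra $\ff$ are linearly
dependent. So $x=0$, a contradiction.
\end{proof}

\section{Relation to the work of Hain and Kim}

In the setting of \cite{hain}, take $\cP^n=W_{-n}\cP$. The central cocharacter
acts on $V_n$ with weight $-n$. So $V_n^\cG=0$, and all centralizers are trivial
by (\ref{eqn:les}). By \cite[\S3.2]{hain}, the finiteness condition imposed there
is (\ref{eqn:fin}). Thus Theorem~1 and Corollary~2 of \cite{hain} are special
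cases of Corollary~\ref{cor:pointwise}. Theorem~\ref{thm:tower} shows in addition
that, for the tower to be representable, the finiteness condition is necessary at
every level that has a section.

Kim considers a profinite group $\Gamma$ acting continuously on a unipotent
$\Q_\ell$-group $\cP$. He gives a $\Q_\ell$-algebra $A$ the direct limit topology
of its finite dimensional subspaces, so that the continuous maps $\Gamma\to A$
form the ring $C(\Gamma,\Q_\ell)\otimes A$. Let $\cG$ be the continuous
proalgebraic completion of $\Gamma$. Its coordinate ring consists of the
continuous functions whose translates span a finite dimensional space. A
continuous cocycle $\Gamma\to\cP(A)$ defines a homomorphism from $\Gamma$ to
$(\cP\rtimes\Aut\cP)(A)\subseteq\GL_k(A)$. The finitely many scalar functions
that occur in its matrix entries span a translation invariant space, and so lie
in $\O(\cG)$. Continuous cocycles are therefore the same as sections of
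$\cP\rtimes\cG\to\cG$ over $A$. Consequently Theorems~\ref{thm:tower},
\ref{thm:single} and~\ref{thm:strata} and Corollary~\ref{cor:pointwise} apply to
Kim's functor $H^1(\Gamma,\cP)$, with no assumption on the groups
$H^0(\Gamma,V_n)$.

\appendix

\section{Quotients by prounipotent groups}

The first step of the next proof adapts the classical treatment of ideals in
reductive invariant theory (compare \cite[\S6]{fr}). No finiteness is assumed,
and the action need not be free.

\begin{proposition}
\label{prop:appendix}
Let a prounipotent group $U$ act on $X=\Spec B$. Set $D=B^U$ and $Y=\Spec D$.
Suppose that $D\to(B/I)^U$ is surjective for every $U$-stable ideal $I$ of $B$.
Then $X\to Y$ and $U\times X\to X\times_YX$ are faithfully flat.
\end{proposition}

\begin{proof}
We use repeatedly that a non-zero $U$-module has a non-zero invariant.

{\em Step 1: ideals.} Let $I$ be a stable ideal and put $I'=(I\cap D)B$. An
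invariant of $I/I'$ lifts to $D$, hence to $I\cap D$, and so is zero. Thus
$I=(I\cap D)B$.

Next, $\fa B\cap D=\fa$ for every ideal $\fa$ of $D$. It suffices to treat
finitely generated ideals, and so to pass from $\fa$ to $\fa+fD$. Suppose that
$h\in D$ and that $h\equiv fb$ modulo $\fa B$. Multiplication by $f$ embeds
$B/(\fa B:f)$ equivariantly in $B/\fa B$. So $b$ is invariant modulo the stable
ideal $(\fa B:f)$, and we may take $b\in D$. Then $h-fb\in\fa B\cap D=\fa$, as
required.

{\em Step 2: flatness of $B$ over $D$.} By Step~1, the stable ideal $(\fa B:f)$
meets $D$ in $(\fa:f)$, and hence equals $(\fa:f)B$. With $\fb=\fa+fD$, this says
that $(\fb/\fa)\otimes_DB\to B/\fa B$ is injective. By induction on the number of
generators, $\fb\otimes_DB\to B$ is injective for every finitely generated ideal
$\fb$. So $B$ is flat over $D$, and faithfully so by Step~1.

{\em Step 3: base change.} For every $D$-module $L$, the map
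$L\to(L\otimes_DB)^U$ is bijective. For cyclic $L$ this follows from the
hypothesis and Step~1. Flatness and the five lemma extend it to finitely
generated $L$, and direct limits to all $L$.

Let $A$ be a $D$-algebra and put $B_A=A\otimes_DB$. If $J$ is a stable ideal of
$B_A$ and $\fa=J\cap A$, then the submodule $J/\fa B_A$ of $(A/\fa)\otimes_DB$
has no non-zero invariant. So $J=\fa B_A$.

{\em Step 4: orbits.} Let $x$ be an $A$-point of the $A$-scheme
$X_A=\Spec B_A$. Every $U$-equivariant $B_A$-module has a transfinite filtration
whose successive quotients are each generated by one invariant. By Step~3, these
quotients have the form $B_A/\fa B_A$. Since $B_A$ is flat over $A$,
$$
\Tor_i^{B_A}(B_A/\fa B_A,A)=\Tor_i^A(A/\fa,A),
$$
which is $A/\fa$ for $i=0$ and vanishes for $i>0$. So $x^*$ is exact on
equivariant modules and annihilates no non-zero one.

Let $\alpha,\pi:U\times X_A\to X_A$ be the action and the projection. The functor
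$\alpha_*\pi^*$ takes $B_A$-modules to equivariant $B_A$-modules, and is exact and
faithful. Hence $x^*\alpha_*\pi^*$ is exact and faithful. By base change for the
affine morphism $\alpha$, it is pullback along the map $U\otimes A\to X_A$,
$u\mapsto u^{-1}x$. So the orbit map of $x$ is faithfully flat. For $A=B$ and $x$
the diagonal, this orbit map is $U\times X\to X\times_YX$.
\end{proof}

\end{document}
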